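\documentclass[useAMS,usenatbib,onecolumn]{mn2e}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Perihelion advance in Weyl fields]{Perihelion advance in Weyl fields: a comparison theorem for all eccentricities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bound equatorial orbits in an arbitrary static, axisymmetric, reflection-symmetric and asymptotically flat vacuum field. No expansion is made in the eccentricity, the field strength or the multipole moments. We show that the perihelion advance is governed by the mass and by the ratio $\tau$ of the vertical to the azimuthal tidal field. For orbits with the same apsides, the advance is monotone in both, provided that the larger $\tau$ is non-negative. It follows that a single black hole gives a larger advance than any other symmetric chain of black holes of the same total mass, and that the advance outside a positive disc lies between those of the Curzon particle and the Bach--Weyl ring. We also obtain a sharp criterion for prograde precession. In the Zipoy--Voorhees family, all bound equatorial orbits precess forwards if and only if $\gamma\ge1/2$, and in that range the advance increases strictly with $\gamma$. For weak fields we give an explicit error bound that is uniform in the eccentricity. It excludes a previously proposed conformastatic correction.
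\end{abstract}

\begin{keywords}
gravitation -- celestial mechanics -- perihelion precession -- Weyl solutions.
\end{keywords}

\section{Introduction}

In general relativity, the perihelion advance outside a non-spherical body is normally computed by an expansion in the strength of the field or in the eccentricity. Such a series shows which multipole dominates far from the source. A finite number of its terms cannot decide even the sign of the effect for an orbit that is both eccentric and close to the source.

\citet{CRV}, hereafter CRV, proposed to bypass the post-Newtonian parameters by working directly with the geodesics of the metric of \citet{Weyl}. They expanded the potentials about the orbital plane, imposed the conformastatic condition $\lambda=0$, and linearized about a circular orbit. After fixing the free constants by prescription, they obtained
\begin{equation}\label{crv}
\delta\phi=\frac{6\pi M}{a(1-\epsilon^2)}\pm\epsilon^4\sqrt{\frac{M(1-\epsilon^2)}{a^3}}\;,
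\end{equation}
where $a$ is the semi-major axis and $\epsilon$ is the eccentricity. We use units with $G=c=1$.

Here we treat the same problem with the full vacuum equations and for every eccentricity. The main result, Theorem~\ref{main}, compares two arbitrary Weyl fields. Suppose that the first has at least the mass of the second, and that outside the perihelion its ratio of vertical to azimuthal tides is non-negative and at least that of the second. Then each bound orbit of the first field has a counterpart with the same apsides in the second. The counterpart precesses strictly less, unless the fields coincide.

Section 2 reviews what is known from expansions. Section 3 expresses the geometry of the orbital plane through the tidal ratio. Section 4 derives the comparison theorem and the threshold for prograde precession, and applies them to black holes, discs and the solar system. Section 5 contains the final remarks.

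\section{The post-Newtonian regime}

To compare different spacetimes we label orbits by the circumferential radius $R$, which is an invariant. We put $u=1/R$ and define the semi-latus rectum $p$ and the eccentricity by the values of $u$ at aphelion and perihelion,
\[
u_a=\frac{1-\epsilon}{p}\;,\qquad u_p=\frac{1+\epsilon}{p}\;,\qquad 0\le\epsilon<1\;.
\]
In the Schwarzschild field a bound orbit exists exactly when $p>(6+2\epsilon)M$. Its advance per radial period is \citep{Darwin}
\begin{equation}\label{darwin}
\delta\phi_S=2\int_0^\pi\left(1-\frac{6M}{p}-\frac{2M\epsilon}{p}\cos\psi\right)^{-1/2}d\psi-2\pi\;.
\end{equation}

Multipole corrections were obtained as series by \citet{Ryan} for nearly circular orbits, and by \citet{FH} and \citet{BL}. Similar expansions exist for pairs of black holes \citep{Bini}, for a black hole with a light ring \citep{CH} and for general stationary axisymmetric metrics \citep{He}. \citet{VL} combined expansions with numerical integration for orbits inside discs. For a source with Geroch--Hansen quadrupole $M_2$, the leading correction is
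\begin{equation}\label{known}
\delta\phi-\delta\phi_S\simeq-\frac{3\pi M_2}{Mp^2}\;.
\end{equation}
So oblateness ($M_2<0$) increases the advance of distant orbits.

Beyond the weak field, exact relations are known for nearly circular orbits \citep{Vieira,Harada}. The work closest to ours is that of \citet{KH}, who studied the one-parameter family of \citet{Zipoy} and \citet{Voorhees}. They gave the exact nearly circular advance and two series for eccentric orbits. They also compared the family with Schwarzschild at equal circumferential apsides, to the order of eq.~(\ref{known}). We know of no earlier inequality that orders the advances in general Weyl fields at finite eccentricity and field strength.

Two of our tools are classical. The elimination of the constants of motion in favour of the apsides follows \citet{Weinberg}. The ordering of two functions through their ratios $N''/N'$ is the argument used by \citet{Pratt} in utility theory, known in statistics as the likelihood-ratio ordering. What is new here is that the vacuum equations make all the required inequalities follow from a single curvature condition.

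\section{Weyl's field in the plane of the orbit}

Weyl's line element is
\begin{equation}
ds^2=-e^{2\sigma}dt^2+e^{2(\lambda-\sigma)}(dr^2+dz^2)+r^2e^{-2\sigma}d\theta^2\;,
\end{equation}
and the vacuum equations are
\begin{equation}\label{vac}
\sigma_{,rr}+\frac{\sigma_{,r}}{r}+\sigma_{,zz}=0\;,\qquad
\lambda_{,r}=r(\sigma_{,r}^2-\sigma_{,z}^2)\;,\qquad
\lambda_{,z}=2r\sigma_{,r}\sigma_{,z}\;.
\end{equation}
The choice $\lambda=0$ forces $\sigma$ to be constant, so $\lambda$ must be kept.

By a \emph{Weyl field} we mean a solution that is even in $z$, is regular outside a bounded set, has $\sigma,\lambda\to0$ at infinity, and has mass $M>0$. We work on the regular vacuum part of the plane $z=0$ that is connected to infinity. For large $r$ the multipole series converges:
\begin{equation}\label{multi}
\sigma(r,0)=-\frac{M}{r}-\frac{m_1}{r^3}-\frac{m_2}{r^5}-\cdots\;.
\end{equation}
The even Legendre polynomials do not vanish at the equator. Hence two fields with the same series (\ref{multi}) are identical near infinity, and we say that they \emph{coincide}.

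On the plane $R=re^{-\sigma}$. We put $x=\ln r$ and $w=r\sigma_{,r}$, so that
\begin{equation}\label{xder}
\sigma_{,x}=w\;,\qquad\lambda_{,x}=w^2\;,\qquad(\ln u)_{,x}=-(1-w)\;.
\end{equation}
The \emph{exterior zone} is the largest interval $r>r_*$ on which $0<w<1$. There gravity is attractive and $R$ increases outwards. Whenever a quantity is written as a function of $u$, the range of $u$ is understood to lie in this zone. The induced metric is $-dt^2/N+B^2dR^2+R^2d\theta^2$, and we use the notation
\begin{equation}
N=e^{-2\sigma}\;,\qquad B=\frac{e^{\lambda}}{1-w}\;,\qquad\beta=\frac{w}{1-w}\;.
\end{equation}

The tidal tensor of a static observer is ${\cal E}_{ij}=e^{-\sigma}\nabla_i\nabla_je^{\sigma}$, where $\nabla$ is the spatial connection. On the plane, eqs.~(\ref{vac}) give the orthonormal components
\begin{align*}
{\cal E}_{\theta\theta}&=e^{2\sigma-2\lambda}r^{-2}\,w(1-w)\;,\\
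{\cal E}_{zz}&=e^{2\sigma-2\lambda}\left[\sigma_{,zz}+\sigma_{,r}(\lambda-\sigma)_{,r}\right]
=e^{2\sigma-2\lambda}r^{-2}\left[-w_{,x}-w^2(1-w)\right]\;.
\end{align*}
We define the \emph{tidal ratio} by
\begin{equation}\label{tau}
\tau=\frac{{\cal E}_{zz}}{{\cal E}_{\theta\theta}}=\frac{-w_{,x}}{w(1-w)}-w\;.
\end{equation}
The Schwarzschild field has $\tau\equiv1$ and $N=B^2=(1-2Mu)^{-1}$. In any Weyl field these functions are analytic in $u$ at $u=0$, by eq.~(\ref{multi}). There $N=B=1$, $w/u\to M$, and
\begin{equation}\label{tauinf}
\tau=1+\eta_0u^2+O(u^3)\;,\qquad\eta_0=M^2+\frac{6m_1}{M}=-\frac{3M_2}{M}\;.
\end{equation}

Let a prime denote $d/du$. Eqs.~(\ref{xder}) and (\ref{tau}) give $uw'=w(\tau+w)$, and therefore
\begin{equation}\label{system}
\frac{uN'}{N}=2\beta\;,\qquad\frac{uB'}{B}=\beta\tau\;,\qquad
P\equiv\frac{uN''}{N'}=4\beta+(1+\beta)(\tau-1)\;.
\end{equation}
The equation for $w$ is linear in $1/w$. If we set
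\[
I(u)=\exp\int_0^u\frac{\tau(v)-1}{v}\,dv\;,
\]
it reads $(uI/w)'=-I$. Since $uI/w\to1/M$ as $u\to0$, we find
\begin{equation}\label{wsol}
w(u)=\frac{MuI(u)}{1-M\int_0^uI\,dv}\;,
\end{equation}
with a positive denominator. Thus $M$ and $\tau$ determine the geometry of the plane by quadratures.

\section{Orbit equation and the perihelion advance}

A timelike geodesic in the plane, with specific energy $E$ and specific angular momentum $L\ne0$, satisfies
\begin{equation}\label{V}
e^{2\lambda-2\sigma}\dot r^2=V\equiv E^2N-1-L^2u^2\;.
\end{equation}
A \emph{bound orbit} oscillates between two simple zeros of $V$, with $V>0$ between them. In the exterior zone eq.~(\ref{V}) becomes $B^2(du/d\theta)^2=F$, where $F=V/L^2$. The conditions $F(u_a)=F(u_p)=0$ give
\begin{equation}\label{EL}
\frac{E^2}{L^2}=\frac{u_p^2-u_a^2}{N_p-N_a}\;,\qquad
\frac1{L^2}=\frac{u_p^2N_a-u_a^2N_p}{N_p-N_a}\;,
\end{equation}
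where the subscripts denote values at the apsides. Hence
\begin{equation}\label{F}
F=(u_p^2-u_a^2)\,\Theta-(u^2-u_a^2)\;,\qquad\Theta(u)=\frac{N(u)-N_a}{N_p-N_a}\;.
\end{equation}
A bound orbit with given apsides therefore exists exactly when $N_p/N_a<u_p^2/u_a^2$ and this $F$ is positive between the apsides, with simple zeros at both. Its advance is
\begin{equation}\label{advance}
\delta\phi=2\int_{u_a}^{u_p}\frac{B\,du}{\sqrt F}-2\pi\;.
\end{equation}
In the limit $\epsilon\to0$ one has $L^{-2}=u^2(1-\beta)/\beta$ and $F''=2(P-1)$. We count this limit as a bound orbit when $\beta<1$ and $P<1$, and then
\begin{equation}\label{circ}
\delta\phi=\frac{2\pi B}{\sqrt{1-P}}-2\pi\;.
\end{equation}

\subsection{Comparison of two fields}

Suppose that two fields satisfy $\beta_1\ge\beta_2$, $P_1\ge P_2$ and $B_1\ge B_2$ on $[u_a,u_p]$, and that field 1 has a bound orbit with these apsides. For $\epsilon=0$, eq.~(\ref{circ}) compares the advances at once.

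For $\epsilon>0$, the functions $\Theta_1'$ and $\Theta_2'$ are positive and both integrate to one over $[u_a,u_p]$. Their ratio $\Theta_1'/\Theta_2'$ is non-decreasing, since its logarithmic derivative is $(P_1-P_2)/u$. So $\Theta_1'-\Theta_2'$ is first non-positive and then non-negative. Since $\Theta_1-\Theta_2$ vanishes at both ends, we have $\Theta_1\le\Theta_2$, and hence $F_1\le F_2$.

It follows that $F_2$ is positive between the apsides and has simple zeros at them. By eq.~(\ref{system}), $N_p/N_a$ is no larger in field 2 than in field 1, so the corresponding geodesic is timelike. Comparing the integrands in eq.~(\ref{advance}), we have proved the following.

\begin{lemma}\label{lem}
Let $\beta_1\ge\beta_2$, $P_1\ge P_2$ and $B_1\ge B_2$ on $[u_a,u_p]$. If field 1 has a bound orbit with these apsides, so does field 2, and $\delta\phi_1\ge\delta\phi_2$. Equality requires $B_1=B_2$ on $[u_a,u_p]$.
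\end{lemma}

Now assume only that $M_1\ge M_2$ and that $\tau_1\ge\max(\tau_2,0)$ on $(0,u_p]$. In this subsection $M_1$ and $M_2$ denote the two masses. Then $I_1\ge I_2$, and eq.~(\ref{wsol}) gives $w_1\ge w_2$, so $\beta_1\ge\beta_2$. From eq.~(\ref{system}),
\begin{align}
P_1-P_2&=(3+\tau_1)(\beta_1-\beta_2)+(1+\beta_2)(\tau_1-\tau_2)\ge0\;,\\
u\left(\ln\frac{B_1}{B_2}\right)'&=\tau_1(\beta_1-\beta_2)+\beta_2(\tau_1-\tau_2)\ge0\;.\label{Bcomp}
\end{align}
Since $B_1(0)=B_2(0)$, all the hypotheses of Lemma~\ref{lem} hold.

If the advances are equal, then $B_1(u_p)=B_2(u_p)$, and both terms in eq.~(\ref{Bcomp}) vanish on $(0,u_p]$. Near $u=0$ we have $\tau_1>0$, so $\beta_1=\beta_2$ and $N_1=N_2$ there. As $r=1/(u\sqrt N)$, the two fields have the same series (\ref{multi}). This establishes the main result.

\begin{theorem}\label{main}
Let two Weyl fields have masses $M_1\ge M_2$ and tidal ratios $\tau_1\ge\max(\tau_2,0)$ for $0<u\le u_p$. If field 1 has a bound orbit with apsides $u_a\le u_p$, so does field 2, and
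\[
\delta\phi_1(p,\epsilon)\ge\delta\phi_2(p,\epsilon)\;.
\]
If equality holds for one such orbit, the fields coincide.
\end{theorem}

We may take one of the fields to be Schwarzschild, with the same mass as the other. When $\tau\ge1$, eq.~(\ref{wsol}) gives $Mu/(1-Mu)\le w<1$, so the Schwarzschild exterior zone $2Mu<1$ automatically contains the orbit. We obtain two statements, both strict unless the field is Schwarzschild.
\begin{enumerate}
\item If $\tau\ge1$ on $(0,u_p]$, a bound orbit must have $p>(6+2\epsilon)M$, and $\delta\phi\ge\delta\phi_S$.
\item If $\tau\le1$ on $(0,u_p]$ and $p>(6+2\epsilon)M$, the bound orbit exists, and $\delta\phi\le\delta\phi_S$.
\end{enumerate}
The theorem has content for every Weyl field. Indeed, $\tau_1-\tau_2$ is analytic at $u=0$, so it has one sign near $u=0$, where both ratios are positive. Any two distinct fields of equal mass are therefore strictly ordered for all orbits beyond some radius.

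The inequalities in (i) and (ii) also hold at equal energy and angular momentum. Take a bound orbit of the field and a bound Schwarzschild orbit, marked by a tilde, with the same $M$, $E$ and $L$ and with overlapping open radial ranges. Suppose that $\tau\ge1$ down to both perihelia. Then $\beta\ge\beta_S$, and eq.~(\ref{system}) shows that $F-\tilde F=E^2(N-N_S)/L^2$ is non-negative and non-decreasing. Hence $[\tilde u_a,\tilde u_p]\subset[u_a,u_p]$ and $\tilde F(u_p)\le\tilde F(u_a)$.

Let $u^*=\tilde u_a+\tilde u_p-u_p$. The function $\tilde F'$ is convex, so its mean over an interval centred at $1/\tilde p$ grows with the length of the interval. This mean is zero on $[\tilde u_a,\tilde u_p]$, and so $\tilde F(u^*)\le\tilde F(u_p)\le\tilde F(u_a)$. Convexity also gives $\tilde F'>0$ for $u\le\tilde u_a$, whence $u^*\le u_a$. We have shown that $1/p\ge1/\tilde p$ and $\epsilon/p\ge\tilde\epsilon/\tilde p$. The integral (\ref{darwin}) increases with both quantities, as one sees by pairing $\psi$ with $\pi-\psi$. Therefore
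\[
\delta\phi\ge\delta\phi_S(p,\epsilon)\ge\delta\phi_S(\tilde p,\tilde\epsilon)\;.
\]
If instead $\tau\le1$, the inclusion is reversed and $\tilde F(u_p)\ge\tilde F(u_a)$. Were $u^*<u_a$, the same argument with means would give $\tilde F(u^*)\ge\tilde F(u_p)\ge\tilde F(u_a)$. This is impossible, because $\tilde F$ strictly rises and then strictly falls on $[\tilde u_a,\tilde u_p]$. So $u^*\ge u_a$, and the displayed inequalities are reversed.

\subsection{The threshold for prograde precession}

The Zipoy--Voorhees field with parameter $\gamma>0$ is generated by a rod of linear density $\gamma/2$ and half-length $M/\gamma$. It has
\[
w=\frac{M}{\sqrt{r^2+M^2/\gamma^2}}\;,\qquad-w_{,x}=w\left(1-\frac{w^2}{\gamma^2}\right)\;.
\]
The value $\gamma=1$ gives Schwarzschild, and $\gamma=\infty$ gives the Curzon particle. We denote the advance in this field by $\delta\phi_\gamma$.

Fix $\gamma\in[1/2,\infty]$ and put $k=1-\gamma^{-2}\ge-3$. Consider a bound orbit, with perihelion at Weyl radius $r_p$, in any Weyl field such that
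\begin{equation}\label{hyp}
-w_{,x}\ge w\left(1-\frac{w^2}{\gamma^2}\right)\qquad\mbox{for } r\ge r_p\;.
\end{equation}
In the exterior zone this condition reads $\tau\ge1+kw^2/(1-w)$. We do not assume that the orbit lies in that zone.

We first show that $0<w<2/5$ for all $r\ge r_p$. By eq.~(\ref{hyp}), $w$ is strictly decreasing in $r$ wherever $0<w<1/2$. It is positive near infinity, so it stays positive down to $r_p$. At a zero of $V$ we have $E^2N>1$ and
\begin{equation}\label{Vx}
V_{,x}=2\left[(1-2w)E^2N-(1-w)\right]\;.
\end{equation}
At perihelion $V_{,x}\ge0$, which forces $w_p<1/2$. Hence $w$ is strictly decreasing and less than $1/2$ for all $r\ge r_p$, and the orbit lies in the exterior zone. Eqs.~(\ref{system}) and (\ref{hyp}) now give
\begin{equation}\label{Plow}
P\ge4\beta+k\beta^2\ge4\beta-3\beta^2\;.
\end{equation}
If $\epsilon=0$, the conditions $P<1$ and $\beta<1$ imply $\beta<1/3$, that is, $w_p<1/4$.

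If $\epsilon>0$, eq.~(\ref{Vx}) shows that $E^2N(1-\beta)$ is greater than one at perihelion and less than one at aphelion. We factorize
\[
N(1-\beta)=H\,h(w)\;,\qquad H=N\sqrt{\frac{1-2w}{1+2w}}\;,\qquad h(w)=\frac{\sqrt{1-4w^2}}{1-w}\;.
\]
By eq.~(\ref{hyp}), $(\ln H)_{,x}=-2w-2w_{,x}/(1-4w^2)\ge0$. Thus $H_p\le H_a$, and so $h(w_p)>h(w_a)$. The derivative of $h$ has the sign of $1-4w$, and $w_p>w_a$. Therefore $w_a<1/4$ and $h(w_p)>h(w_a)>1$. The inequality $h(w_p)>1$ is equivalent to $w_p<2/5$, as claimed.

Next we compare with the Zipoy--Voorhees field of the same mass. For $0<w\le2/5$, let $U(w)$ be the value of $u$ at which that field takes the value $w$. It satisfies
\[
\frac{d\ln U}{dw}=\frac{1-w}{w(1-w^2/\gamma^2)}\;,\qquad\lim_{w\to0}\frac{U(w)}{w}=\frac1M\;.
\]
By eq.~(\ref{hyp}), the ratio $U(w(u))/u$ is non-decreasing in $u$, and it starts from one. Hence $u_p$ lies in the exterior zone of the reference field, and $w_\gamma(u)\le w(u)$. In particular $\beta_\gamma\le\beta<2/3$. Since $k\ge-3$, the polynomial $4\beta+k\beta^2$ is increasing on $[0,2/3]$. Eq.~(\ref{Plow}) then gives $P\ge P_\gamma>0$.

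For the factor $B$, we integrate $d\lambda/dw=w^2/w_{,x}\ge-w/(1-w^2/\gamma^2)$ from $w=0$ and get
\begin{equation}\label{Blow}
B\ge{\cal B}(w)\equiv\frac{(1-w^2/\gamma^2)^{\gamma^2/2}}{1-w}\;.
\end{equation}
The numerator is $e^{-w^2/2}$ when $\gamma=\infty$, and equality holds for the reference field. The derivative of ${\cal B}$ has the sign of $1-w+kw^2$, which is at least $1-w-3w^2>0$ on $[0,2/5]$. Hence $B\ge{\cal B}(w)\ge{\cal B}(w_\gamma)=B_\gamma>1$.

Lemma~\ref{lem} now gives $\delta\phi\ge\delta\phi_\gamma$. If the advances are equal, then eq.~(\ref{Blow}) is an equality at perihelion. So eq.~(\ref{hyp}) is an equality for all $r\ge r_p$, and the fields coincide.

Moreover, $P_\gamma>0$ makes $\Theta_\gamma$ convex, so that $F_\gamma\le(u-u_a)(u_p-u)$. With $B_\gamma>1$, eq.~(\ref{advance}) gives $\delta\phi_\gamma>0$. For $\epsilon=0$ this follows from eq.~(\ref{circ}).

Finally, let $\gamma<1/2$. In the Zipoy--Voorhees field eq.~(\ref{circ}) becomes
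\[
\frac{\delta\phi_\gamma+2\pi}{2\pi}=\frac{(1-w^2/\gamma^2)^{\gamma^2/2}}{\sqrt{1-6w+(4+\gamma^{-2})w^2}}\;,
\]
which is eq.~(3.5) of \citet{KH} in our variables. As $w\to\gamma$, the radicand tends to $2(1-\gamma)(1-2\gamma)>0$ and $\beta$ stays below one. These orbits therefore exist, and $\delta\phi_\gamma\to-2\pi$. By continuity there are retrograde orbits with $\epsilon>0$ as well. We collect these conclusions.

\begin{theorem}\label{threshold}
Let $1/2\le\gamma\le\infty$, and let a Weyl field have a bound orbit for which eq.~(\ref{hyp}) holds. Then the Zipoy--Voorhees field of the same mass has a bound orbit with the same apsides, and
\[
\delta\phi(p,\epsilon)\ge\delta\phi_\gamma(p,\epsilon)>0\;,
\]
with equality only if the fields coincide. In particular, $\delta\phi_\gamma(p,\epsilon)$ increases strictly with $\gamma\ge1/2$ for as long as the orbit exists. The value $1/2$ is sharp for positivity: every Zipoy--Voorhees field with $\gamma<1/2$ has bound orbits with $\delta\phi<0$.
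\end{theorem}

\subsection{Black holes, discs and rings}

Since $\sigma$ is harmonic, sources can be described by their Newtonian images in the Euclidean space with coordinates $(r,\theta,z)$. We now verify the hypotheses for two infinite-dimensional classes of sources.

First take an even linear density $\varrho(\zeta)$ on the axis, with compact support and $0\le\varrho\le1/2$. When $\varrho=1/2$ on finitely many segments and vanishes elsewhere, this is a chain of black holes \citep{IK}. The substitution $\chi=\zeta/\sqrt{r^2+\zeta^2}$ gives
\[
w=\int\frac{r^2\varrho\,d\zeta}{(r^2+\zeta^2)^{3/2}}=\int_{-1}^1\varrho\,d\chi\;,\qquad
-w_{,x}=w-3\int_{-1}^1\varrho\,\chi^2d\chi\;.
\]
Thus $0<w<1$ for every $r>0$. Let $\varrho_0$ equal $1/2$ for $|\chi|<w$ and zero otherwise. It has the same integral as $\varrho$, and $(\varrho-\varrho_0)(\chi^2-w^2)\ge0$ pointwise. Integrating, we obtain $3\int\varrho\chi^2d\chi\ge w^3$. So $-w_{,x}\le w-w^3$, which says that $\tau\le1$ on the whole plane.

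The exterior zone contains every $u<1/(2M)$. Otherwise the bound $w\le Mu/(1-Mu)$ from eq.~(\ref{wsol}) would keep $w$ away from one, and eq.~(\ref{xder}) would make $u$ unbounded as $x\to-\infty$, a contradiction. Statement (ii) therefore applies to every pair $(p,\epsilon)$ with $p>(6+2\epsilon)M$.

Next take a positive axisymmetric distribution $dm$, of total mass $M_d$, in the disc $z=0$, $r\le b$. Let $\rho$ be the radius of a mass element. For $r>b$,
\begin{equation}\label{disc}
w_d=\frac1r\int\sum_{n\ge0}(2n+1)\,c_n\left(\frac{\rho}{r}\right)^{2n}dm\;,\qquad
c_n=\frac1{16^n}\binom{2n}{n}^2\;.
\end{equation}
Hence $-w_{d,x}\ge w_d\ge M_d/r$. Add a central black hole of mass parameter $M_h\ge0$, so that $M=M_h+M_d$ and $w=w_h+w_d$. Since $w_h\le M_h/r$, we have $w_h\le(M_h/M)w$, and
\[
-w_{,x}\ge w-w_h^3\ge w-(M_h/M)^3w^3\;.
\]
Theorem~\ref{threshold} applies with $\gamma=(M/M_h)^{3/2}>1$ to every bound orbit in $r>b$.

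For $M_h=0$ there is also a sharp upper bound. It is attained by the ring of \citet{BW} with mass $M$ and Weyl radius $b$, whose quantities we mark with a bar. By Section 4.2, its bound orbits in $r>b$ lie in its exterior zone.

Put $Q=-w_{,x}/w$. For a single ring of radius $\rho$, eq.~(\ref{disc}) expresses $Q$ as a weighted mean of $2n+1$. This mean increases with $\rho/r$, because its derivative with respect to $\ln(\rho/r)$ is a variance. For a disc, $Q$ is an average of such ring values. At equal $r$ we therefore have
\[
1\le Q\le\bar Q\;,\qquad w\le\bar w\;,\qquad\sigma\ge\bar\sigma\;.
\]
By the last two inequalities, a value of $u$ reached at $\bar r$ in the exterior zone of the ring is reached at some $r\ge\bar r$ in that of the disc. Both $\bar Q$ and $\bar w$ decrease outwards, so $Q\le\bar Q$ and $w\le\bar w$ also at equal $u$. For $Q\ge1$, the ratio $\tau=Q/(1-w)-w$ increases with both $Q$ and $w$. Thus $1\le\tau\le\bar\tau$, and Theorem~\ref{main} applies with the ring as field 1.

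Table~\ref{tab} lists the resulting inequalities.

\begin{table}
\centering
\caption{Inequalities at equal total mass and equal circumferential apsides, valid for all $0\le\epsilon<1$. In each inequality, the existence of the orbit on the larger side implies its existence on the smaller side. Orbits around discs and rings lie in $r>b$.}
\label{tab}
\begin{tabular}{@{}ll@{}}
\hline
Source & Perihelion advance\\
\hline
Symmetric chain of two or more black holes & $\delta\phi<\delta\phi_S$\\
Zipoy--Voorhees, $1/2\le\gamma_1<\gamma_2\le\infty$ & $0<\delta\phi_{\gamma_1}<\delta\phi_{\gamma_2}$\\
Black hole with a positive disc & $\delta\phi_S<\delta\phi_\gamma\le\delta\phi$, with $\gamma=(M/M_h)^{3/2}$\\
Positive disc within Weyl radius $b$ & $\delta\phi_S<\delta\phi_{\rm Curzon}\le\delta\phi\le\delta\phi_{\rm ring}$\\
\hline
\end{tabular}
\end{table}

\subsection{Weak fields and the solar system}

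For planets and minor bodies one also needs the size of the deviation from Schwarzschild. Suppose that
\begin{equation}\label{weak}
\eta_-u^2\le\tau-1\le\eta_+u^2\quad(0<u\le u_p)\;,\qquad
\kappa\equiv Mu_p+\eta u_p^2\le10^{-3}\;,
\end{equation}
where $\eta_\pm$ are constants and $\eta=\max|\eta_\pm|$. We take $\epsilon>0$; the circular case follows by continuity.

On $[0,u]$ the function $\ln I$ varies by at most $\eta u^2/2$. Since $1/\beta=1/w-1$, eq.~(\ref{wsol}) gives
\[
\left|\frac1\beta-\frac1{\beta_S}\right|\le\left(e^{\eta u^2/2}-1\right)\left(\frac1{Mu}+1\right)\le0.51\,\frac{\eta u}{M}\;.
\]
Hence $\beta,\beta_S\le1.01Mu$ and $|\beta-\beta_S|\le0.53M\eta u^3$. Put $g=\ln(N'/N_S')$, so that $ug'=P-P_S$. Eq.~(\ref{system}) yields
\begin{equation}\label{est}
|ug'-(\tau-1)|\le4\kappa\eta u^2\;,\qquad|\ln(B/B_S)|\le\kappa\eta u^2\;.
\end{equation}

For $0\le\alpha\le1$ we interpolate by $N_\alpha'=N_S'e^{\alpha g}$ and $B_\alpha=B_S^{1-\alpha}B^\alpha$. We define $\Theta_\alpha$ and $F_\alpha$ by eq.~(\ref{F}), and put
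\[
f_\alpha=(u_p-u_a)\Theta_\alpha'\;,\qquad W_\alpha=\frac{F_\alpha}{(u-u_a)(u_p-u)}\;.
\]
Eq.~(\ref{system}) gives $|N_\alpha''/N_\alpha'|\le4.1\kappa/u_p$ and $|\ln B_\alpha|\le1.02\kappa$. The mean of $f_\alpha$ over $[u_a,u_p]$ is one, so $|\ln f_\alpha|\le4.1\kappa$. Consequently
\[
|F_\alpha''+2|=(u_a+u_p)f_\alpha\,|N_\alpha''/N_\alpha'|\le8.4\kappa\;.
\]
By the remainder formula for linear interpolation, $W_\alpha$ equals $-F_\alpha''/2$ at an intermediate point. So $|W_\alpha-1|\le4.2\kappa$. Together with $\beta<1$, this shows that the orbit exists.

With $u=(1+\epsilon\cos\psi)/p$, eq.~(\ref{advance}) becomes $\delta\phi_\alpha=2\int_0^\pi B_\alpha W_\alpha^{-1/2}d\psi-2\pi$. Therefore
\begin{equation}\label{deriv}
\partial_\alpha\delta\phi_\alpha=\int_0^\pi B_\alpha W_\alpha^{-3/2}(-\partial_\alpha W_\alpha)\,d\psi
+2\int_0^\pi B_\alpha W_\alpha^{-1/2}\ln\frac{B}{B_S}\,d\psi\;.
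\end{equation}
Differentiating $\Theta_\alpha=\int_{u_a}^uN_\alpha'\big/\int_{u_a}^{u_p}N_\alpha'$, we find
\[
-\partial_\alpha W_\alpha=\frac{u_p+u_a}{u_p-u_a}\left\langle[g(y)-g(v)]\,f_\alpha(v)f_\alpha(y)\right\rangle\;,
\]
where the brackets denote the uniform average over $u_a\le v\le u$ and $u\le y\le u_p$.

By eq.~(\ref{est}), $g(y)-g(v)$ equals $(y^2-v^2)/2$ times a number in $[\eta_--4\kappa\eta,\eta_++4\kappa\eta]$. The factor $B_\alpha W_\alpha^{-3/2}f_\alpha(v)f_\alpha(y)$ differs from one by at most $16\kappa$. What remains is a positive weight with total
\[
\int_0^\pi\frac{u_p+u_a}{u_p-u_a}\left\langle\frac{y^2-v^2}{2}\right\rangle d\psi
=\int_0^\pi\frac{(u_a+u_p)(u_a+u_p+u)}{6}\,d\psi=\frac{\pi}{p^2}\;.
\]
In units of $\pi/p^2$, the first term of eq.~(\ref{deriv}) thus lies between $\eta_--21\kappa\eta$ and $\eta_++21\kappa\eta$. The second is at most $4\kappa\eta$ in absolute value, because $\int_0^\pi u^2d\psi\le3\pi/(2p^2)$. Integration over $\alpha$ gives our last result.

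\begin{theorem}\label{bound}
Under the conditions (\ref{weak}), the bound orbit exists for every $0\le\epsilon<1$, and
\[
\frac{\pi}{p^2}\left(\eta_--25\kappa\eta\right)\le\delta\phi-\delta\phi_S\le\frac{\pi}{p^2}\left(\eta_++25\kappa\eta\right)\;.
\]
\end{theorem}

By eq.~(\ref{tauinf}), every Weyl field therefore has $\delta\phi=\delta\phi_S+\pi\eta_0/p^2+O(p^{-3})$, uniformly in $\epsilon$. The leading term is the known one of eq.~(\ref{known}); the theorem bounds all the remaining terms. For Zipoy--Voorhees, $\eta_0=(1-\gamma^{-2})M^2$, in agreement with eq.~(4.22) of \citet{KH}.

We can now test eq.~(\ref{crv}). Its last term is a frequency, and must be multiplied by a unit of time to give an angle. It is then proportional to $\epsilon^4(1-\epsilon^2)^2p^{-3/2}$. In every Weyl field, however, $\delta\phi-6\pi M/p=O(p^{-2})$. So no Weyl field obeys eq.~(\ref{crv}).

The theorem also applies to a single orbit. The elements that CRV list for 1566 Icarus give $p\simeq5.1\times10^7$~km. Their tabulated correction is about $8.6$ per cent of Einstein's value, or $4.7\times10^{-8}$~rad per orbit. For an equatorial orbit, this would require $R^2|\tau-1|$ to exceed $3\times10^7$~km$^2$ somewhere outside the perihelion. The solar quadrupole, $J_2\simeq2\times10^{-7}$, gives only $\eta_0=3J_2R_\odot^2\simeq3\times10^5$~km$^2$.

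\section{Final remarks}

On the symmetry plane of a Weyl field, the vacuum equations reduce to one linear equation for $1/w$ whose coefficient is the tidal ratio. Its solution is monotone in that ratio, and the monotonicity passes to the perihelion advance. The rule that oblateness increases the advance, known from the first term of a series, becomes an exact inequality once oblateness is measured by $\tau\ge1$. It holds at every eccentricity and arbitrarily close to the separatrix. The same argument identifies the extremal sources in Table~\ref{tab} and the sharp threshold $\gamma=1/2$ for prograde precession.

The results concern test particles in the symmetry plane of a static vacuum field. They do not cover inclined orbits or rotating sources, so the estimate for Icarus is not a fit to an ephemeris. Theorem~\ref{main} also gives no ordering when the two tidal ratios cross outside the perihelion, although Theorem~\ref{bound} still applies in weak fields. Whether a similar comparison with the Kerr field holds for stationary vacuum metrics is left open.

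\end{document}
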